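\documentclass[reqno]{amsart}

\usepackage{amssymb}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{{\mathbb T}^2}
\newcommand{\R}{{\mathbb R}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Hopf type rigidity for affine connections]{Hopf type rigidity for affine connections and quadratic thermostats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider thermostats on the 2-torus whose force is either a polynomial of degree at most two or a cubic form in the velocity. The second class consists of the geodesic flows of all affine connections. We prove that the phase space is continuously foliated by invariant tori if and only if the thermostat comes from a flat M\"obius, respectively linear, connection with trivial holonomy. No invariant measure is assumed. We also prove that an affine connection without conjugate points whose flow on the circle bundle preserves a smooth volume has the geodesics of a flat metric.
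\end{abstract}

\maketitle

\section{Introduction and statement of the results}

By a theorem of E.~Hopf \cite{H}, the flat metrics are the only Riemannian metrics on the 2-torus that have no conjugate points. Equivalently, they are the only ones whose phase space is foliated by invariant graphs. The theorem was extended to all dimensions in \cite{BI}, to billiards, Newton equations and magnetic flows in \cite{B1,BP,B2}, and to Gaussian thermostats with a magnetic field in \cite{AD}. In this paper we prove a rigidity of this type for arbitrary affine connections on $\T$, and for a second class of dissipative flows which contains the class of \cite{AD}.

Let $g$ be a metric on the oriented torus $\T$, let $\pi:S\T\to\T$ be its unit circle bundle, and let $\lambda\in C^\infty(S\T)$ be real. The \emph{geodesics} of the \emph{thermostat} $(\T,g,\lambda)$ are the unit speed solutions of
\begin{equation}\label{thermo}
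D_t\dot\gamma=\lambda(\gamma,\dot\gamma)\,i\dot\gamma,
\end{equation}
where $i$ is the rotation by $\pi/2$. They define a flow $\phi$ on $S\T$. Its generator is $F=X+\lambda V$, where $X$ is the geodesic field and $V$ generates the rotations of the fibres. The divergence of $F$ with respect to the Liouville measure is $V\lambda$.

We expand functions on $S\T$ in Fourier modes, $u=\sum u_k$ with $Vu_k=iku_k$, and say that $u$ has \emph{degree at most $n$} if $u_k=0$ for $|k|>n$. We call the thermostat
\begin{itemize}
\item \emph{quadratic} if $\lambda$ has degree at most $2$, and then put $m=1$;
\item \emph{projective} if $\lambda$ has only the modes $\pm1,\pm3$, and then put $m=2$.
\end{itemize}
Up to parametrization, the geodesics of projective thermostats are exactly those of affine connections (see Section \ref{sec-time} and \cite{MP}). The thermostats of \cite{AD} are those of degree at most $1$.

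Each class comes with a group acting on the fibres. Let $G_1$ be the M\"obius group of the unit disc, acting on the unit circle. Let $G_2=SL(2,\R)$, acting on the circle of rays. A \emph{$G_m$-connection} is a smooth plane field on $S\T$, transverse to the fibres, whose parallel transport is given in oriented orthonormal frames by elements of $G_m$. We say that the thermostat is \emph{flat} if $F$ is tangent to a $G_m$-connection of zero curvature.

In these terms, the theorem of \cite{AD} says that a thermostat of degree at most $1$ has no conjugate points exactly when $F$ is tangent to a flat connection acting by rotations. In higher degree Hopf's argument stops working. It gives the inequality $\sum(k^2-1)\|\lambda_k\|^2\ge0$, which every projective thermostat satisfies. Moreover, Echevarr\'ia Cuesta and Marshall Reber \cite{EM} found projectively Anosov thermostats on $\T$ without conjugate points. So the absence of conjugate points alone does not imply rigidity; this is so in both of our classes (Section \ref{sec-examples}). We show that the second form of Hopf's theorem does survive.

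An \emph{invariant torus} is a $\phi$-invariant image of a continuous section of $\pi$. A nonempty invariant open set $O\subset S\T$ is \emph{foliated by invariant tori} if there is a continuous first integral $c:O\to J$, where $J$ is an open interval or a circle, such that $(\pi,c):O\to\T\times J$ is a homeomorphism. No differentiability is required. Our main result is the following.

\begin{Theorem}\label{A}
For a quadratic or projective thermostat on $\T$ the following are equivalent:
\begin{itemize}
\item[(a)] $S\T$ is foliated by invariant tori;
\item[(b)] there are no conjugate points, and some open subset of $S\T$ is foliated by invariant tori;
\item[(c)] the thermostat is flat, with trivial holonomy.
\end{itemize}
\end{Theorem}

For an affine connection, (c) means that there are smooth, pointwise independent vector fields $Z_1,Z_2$ on $\T$ such that the geodesics are the integral curves of the fields $aZ_1+bZ_2$ with constant $a,b$. Thus a merely continuous first integral forces one that is a ratio of two linear forms in the velocity. Every frame gives an example, and these flows may have attracting closed orbits inside the invariant tori. Locally they are the projective structures of Veronese webs \cite{Kr}.

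The second theorem replaces invariant tori by a condition on the dissipation.

\begin{Theorem}\label{B}
For a quadratic or projective thermostat on $\T$ the following are equivalent:
\begin{itemize}
\item[(a)] there are no conjugate points, and $V\lambda-Fw$ has degree at most $1$ for some $w\in C^\infty(S\T)$;
\item[(b)] the thermostat is flat, with holonomy conjugate to a group of rotations.
\end{itemize}
\end{Theorem}

The case $w=0$ is the situation of \cite{AD}. The condition on $V\lambda$ also holds if $\phi$ preserves a smooth volume form, and for affine connections this leads to Hopf's original conclusion.

\begin{Corollary}\label{C}
Suppose that an affine connection on $\T$ has no conjugate points and that its flow on $S\T$ preserves a smooth volume form. Then its unparametrized geodesics are those of a flat Riemannian metric.
\end{Corollary}

\begin{Corollary}\label{D}
If a quadratic or projective thermostat on $\T$ has no conjugate points and has a nonconstant smooth first integral, then it is flat, with finite holonomy.
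\end{Corollary}

Near the Euclidean flow it is enough to assume a property that is automatic for Riemannian metrics.

\begin{Theorem}\label{E}
Let $g$ be the Euclidean metric on $\R^2/\mathbb Z^2$. There is a neighbourhood of $0$ in $C^\infty(S\T)$ with the following property. If a quadratic or projective thermostat with $\lambda$ in this neighbourhood has no conjugate points and has a simple closed geodesic in each primitive homotopy class, then it is flat, with trivial holonomy.
\end{Theorem}

We do not know whether Theorem \ref{E} holds for all $\lambda$ in the two classes.

The proofs replace Hopf's integration by the Pestov identity for thermostats \cite{DP,JP,AD2}, which we apply to the fibrewise holomorphic part of an approximate first integral. The use of holomorphic parts comes from integral geometry \cite{PU,PSU}. Our two classes are those for which twistor spaces were constructed in \cite{LM} and \cite{BoP}, and Lemma \ref{szego} expresses the same algebraic fact.

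Section \ref{sec-time} reduces the problem to a flat metric, and Section \ref{sec-prelim} recalls the Jacobi and Riccati equations. The energy identity is proved in Section \ref{sec-energy}. In Section \ref{sec-neutral} we show that three smooth invariant tori which neither attract nor repel to first order force flatness. In Section \ref{sec-reg} we find such tori inside any continuous family. The theorems are proved in Section \ref{sec-proofs}, and Section \ref{sec-examples} contains examples.

\section{Conformal change of the metric}\label{sec-time}

Write $g=e^{2U}g'$ with $g'$ flat, and identify the two circle bundles by rescaling. By the transformation rule for geodesic curvature, the geodesics of $(\T,g,\lambda)$ are, up to a time change, those of $(\T,g',\lambda')$, where
$$
\lambda'=e^U\lambda+dU(iv),\qquad F'=e^UF,\qquad V\lambda'=e^UV\lambda-dU(v)
$$
for $g'$-unit vectors $v$. This change preserves both classes, and all hypotheses and conclusions of Theorems \ref{A} and \ref{B} and of the corollaries. From now on $\T$ is the quotient of the Euclidean plane by a lattice, $v=(\cos\theta,\sin\theta)$, and
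$$
X=\cos\theta\,\partial_1+\sin\theta\,\partial_2,\qquad
H=-\sin\theta\,\partial_1+\cos\theta\,\partial_2,\qquad V=\partial_\theta .
$$
Integrals and norms refer to the measure $dx\,d\theta$ on $S\T$.

The geodesics of an affine connection with Christoffel symbols $\Gamma$ have curvature $\lambda=-\langle\Gamma(v,v),iv\rangle$. This is an arbitrary cubic form in $v$, so these are the projective thermostats. A $G_m$-connection is a plane field spanned by
\begin{equation}\label{conn}
\partial_j+A_jV\quad(j=1,2),\qquad A_j(x,\cdot)\in\operatorname{span}\{1,\cos m\theta,\sin m\theta\}.
\end{equation}
In both cases $G_m$ acts on $\zeta=e^{im\theta}$ by M\"obius transformations of the disc. For a projective thermostat the flip $\theta\mapsto\theta+\pi$ takes $F$ to $-F$.

\section{Preliminaries on thermostats}\label{sec-prelim}

In this section $\lambda$ is arbitrary. With $\kappa=\lambda^2-H\lambda$ we have
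\begin{equation}\label{bracket}
[V,F]=H+(V\lambda)V,\qquad [V,H]=-F+\lambda V,\qquad [F,H]=-\lambda F+\kappa V .
\end{equation}
Hence $d\phi_t(\xi)=y(t)H+\dot y(t)V$ modulo $F$, where $y$ solves the Jacobi equation
\begin{equation}\label{jacobi}
\ddot y-(V\lambda)\dot y+\kappa y=0 .
\end{equation}
The thermostat has \emph{no conjugate points} if no nontrivial solution of \eqref{jacobi} vanishes twice.

By Hopf's construction (see \cite[Section 5]{AD}, and \cite[Theorem 1.2]{EM} for general $\lambda$), there are no conjugate points if and only if there is a Borel function $r$ on $S\T$, smooth along every orbit, such that
\begin{equation}\label{riccati}
Fr+r^2-(V\lambda)r+\kappa=0 .
\end{equation}
Such a function is bounded, since a large solution of \eqref{riccati} blows up in finite positive or negative time. Whenever there are no conjugate points we fix one such $r$ and put
$$
Y=H+rV .
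$$
By \eqref{bracket}, equation \eqref{riccati} is equivalent to
\begin{equation}\label{FY}
[F,Y]=-\lambda F-rY .
\end{equation}
In particular, a smooth plane field spanned by $F$ and $H+\hat rV$ is integrable exactly when $\hat r$ solves \eqref{riccati}. So a flat thermostat has no conjugate points.

\begin{Lemma}\label{birkhoff}
An orbit lying in an invariant torus has no conjugate points.
\end{Lemma}

\begin{proof}
Let $\gamma$ be the geodesic. Take geodesics $\gamma_j$ of the same torus whose initial points tend to $\gamma(0)$ along the left normal. Two geodesics of an invariant torus never cross. Hence the normal deviation $y_j$ of $\gamma_j$ from $\gamma$ is positive on any given compact time interval once $j$ is large. After division by $|y_j(0)|+|\dot y_j(0)|$, a subsequence converges to a nontrivial solution $y\ge0$ of \eqref{jacobi}. It cannot have a double zero, so $y>0$. Now apply Sturm's separation theorem.
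\end{proof}

\section{Thermostats without conjugate points}\label{sec-energy}

In this section and the next two, the thermostat has no conjugate points.

We need some multivalued functions on $S\T$. Call a complex function $u(x,\theta)$ in $H^2_{\rm loc}(\R^2\times\R)$ \emph{admissible} if $du$ is $2\pi$-periodic in $\theta$ and each lattice translation multiplies $du$ by a constant of modulus one. Hermitian expressions in the derivatives of $u$ then descend to $S\T$. Put
$$
E(u)=\sum_{|k|\ge2}(k^2-1)\|(Fu)_k\|^2 .
$$
The next lemma is a form of the Pestov identity of \cite{DP,JP,AD2}.

\begin{Lemma}\label{pestov}
For every admissible $u$,
\begin{equation}\label{energy}
\|(Y-VF)u\|^2+\|(Fu)_0\|^2=E(u).
\end{equation}
\end{Lemma}

\begin{proof}
Mollification preserves admissibility and both sides are continuous in $H^2_{\rm loc}$, so we may assume that $u$ is smooth. For real $u$ put $a=Yu$, $b=Vu$, $h=Fu$. By \eqref{bracket} and \eqref{FY},
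$$
Fa=Yh-\lambda h-ra,\qquad Fb=Vh-a+(r-V\lambda)b .
$$
Therefore
$$
F(ab)+(V\lambda)ab=b\,Yh-\lambda bh+a\,Vh-a^2 .
$$
Here $b\,Yh=b\,Hh+(a-Hu)Vh$, and the formula for $[V,H]$ gives
$$
b\,Hh-Hu\,Vh=H(hb)-V(h\,Hu)-h^2+\lambda bh .
$$
Altogether,
$$
F(ab)+(V\lambda)ab-H(hb)+V(h\,Hu)=(Vh)^2-h^2-(a-Vh)^2 .
$$
For complex $u$ we add these identities for the real and imaginary parts, and obtain an identity on $S\T$.

The left side has integral zero. Indeed, $H$ and $V$ preserve the measure. Also, $ab$ is bounded and has a bounded derivative along the flow, so we may differentiate the constant $\int (ab)\circ\phi_t\cdot\det d\phi_t$ at $t=0$. Finally, $\|Vh\|^2-\|h\|^2=E(u)-\|h_0\|^2$.
\end{proof}

\begin{Lemma}\label{closed}
Let $u$ be smooth and real, suppose that $du$ descends to $S\T$, and let $E(u)=0$. Then $Fu=\omega(v)$ for a closed 1-form $\omega$ on $\T$. The form $du-\pi^*\omega$ annihilates $F$ everywhere and $Y$ almost everywhere.
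\end{Lemma}

\begin{proof}
By \eqref{energy}, $Fu$ has only the modes $\pm1$. So $Fu=\omega(v)$ for a 1-form $\omega$, and $Yu=VFu=\omega(iv)$ almost everywhere. Thus $\vartheta=du-\pi^*\omega$ annihilates $F$, and annihilates $Y$ along almost every orbit. Along such an orbit \eqref{FY} gives
$$
0=F(\vartheta(Y))=d\vartheta(F,Y)+\vartheta([F,Y])=-d\omega(v,iv).
$$
Hence $d\omega=0$.
\end{proof}

The form of $\lambda$ enters through the following lemma. We write $u_+=\sum_{k>0}u_k$.

\begin{Lemma}\label{szego}
Let the thermostat be quadratic or projective, and let $u$ be admissible and $2\pi/m$-periodic in $\theta$. Then
$$
(Fu_+)_k=(Fu)_k\quad\text{for }k\ge2,\qquad (Fu_+)_k=0\quad\text{for }k\le-2 .
$$
In particular, $E(u_+)\le E(u)$.
\end{Lemma}

\begin{proof}
The operator $F$ shifts modes by at most $m+1$. The modes of $u_+$ are at least $m$, so those of $Fu_+$ are at least $-1$. In the same way the negative modes of $u$ contribute only to modes $\le1$ of $Fu$. So does $u_0$, because $Fu_0=Xu_0$.
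\end{proof}

\section{Neutral tori}\label{sec-neutral}

In this section the thermostat is quadratic or projective. The holomorphic part of a step function is the logarithm of a M\"obius function of $e^{im\theta}$. The next lemma uses this to produce the connection.

\begin{Lemma}\label{local}
Let $\theta_0<\theta_1<\theta_0+2\pi/m$ be smooth functions on a disc $D\subset\R^2$. Let $\chi$ be the indicator function of $\{\theta_0<\theta<\theta_1\}$, extended $2\pi/m$-periodically in $\theta$. Let $u^j\in H^2_{\rm loc}(D\times\R)$ be real, uniformly bounded, $2\pi/m$-periodic, and equal to $\chi$ at distance more than $\varepsilon_j\to0$ from the discontinuities of $\chi$. Suppose that, in $L^2_{\rm loc}$,
\begin{equation}\label{limit}
(Y-VF)u^j_+\to0,\qquad \sum_{k\ne\pm1}(Fu^j_+)_k\to0 .
\end{equation}
Then over $D$ the span of $F$ and $Y$ agrees almost everywhere with a flat $G_m$-connection, for which the graphs of $\theta_0$ and $\theta_1$ are horizontal.
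\end{Lemma}

\begin{proof}
Put $S_l=\sin\frac m2(\theta-\theta_l)$ and $C_l=\cos\frac m2(\theta-\theta_l)$. Summing the Fourier series gives
$$
\chi_+=\frac1{2\pi i}\log\frac{1-e^{im(\theta-\theta_1)}}{1-e^{im(\theta-\theta_0)}},\qquad
L:=2\pi\im\chi_+=\log\Big|\frac{S_0}{S_1}\Big| .
$$
We have $u^j_+\to\chi_+$ in $L^2_{\rm loc}$. The Cauchy kernel is smooth off the diagonal, so $Vu^j_+\to V\chi_+$ locally uniformly on $\{S_0S_1\ne0\}$. On this set we may therefore pass to the limit in the term $rVu^j_+$. All other terms of \eqref{limit} converge as distributions.

The second relation in \eqref{limit} gives $FL=\omega(v)$ for a 1-form $\omega$ on $D$. This form is smooth, because $L$ is smooth where $S_0S_1\ne0$. The first relation gives $YL=VFL=\omega(iv)$ almost everywhere. Hence $F$ and $Y$ span, almost everywhere, the kernel of $dL-\pi^*\omega$.

This kernel is spanned by the fields $\partial_j+A_jV$ with $A_j=(\omega_j-\partial_jL)/VL$. Explicitly,
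$$
A_j=\frac{\frac2m\,\omega_jS_0S_1+C_0S_1\,\partial_j\theta_0-S_0C_1\,\partial_j\theta_1}{\sin\frac m2(\theta_0-\theta_1)} .
$$
These functions are smooth and have the form \eqref{conn}, and $A_j=\partial_j\theta_l$ at $\theta=\theta_l$.

The resulting connection is spanned by $F$ and $H+\hat rV$, where $\hat r$ is smooth and equals $r$ almost everywhere. Then $\hat r=r$ on almost every orbit segment over $D$. So $\hat r$ solves \eqref{riccati}, and the connection is flat.
\end{proof}

Call an invariant torus \emph{neutral} if it is the zero set of a smooth function $\tau$, defined near it, such that
$$
V\tau>0,\qquad F\tau=O(\tau^2).
$$
Equivalently, the torus is the image of a smooth section, and its conormal bundle has a smooth nowhere vanishing $\phi$-invariant section.

\begin{Proposition}\label{three}
Suppose that there are three neutral tori, given over $\R^2$ by functions $\theta_0<\theta_1<\theta_2<\theta_0+2\pi/m$. Then the span of $F$ and $Y$ agrees almost everywhere with a flat $G_m$-connection with trivial holonomy.
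\end{Proposition}

\begin{proof}
Let $\tau_0,\tau_1$ define the first two tori. Let $\beta$ be a smooth function equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$. Replace $\chi$ by $\beta(\tau_0/\varepsilon)$ near the first torus and by $1-\beta(\tau_1/\varepsilon)$ near the second. If $m=2$, make the same change near the flipped tori. We obtain a smooth $2\pi/m$-periodic function $u^\varepsilon$ on $S\T$.

Write $F\tau_l=\tau_l^2h_l$ with $h_l$ smooth. Near the $l$-th torus,
$$
Fu^\varepsilon=\pm\,\varepsilon\,(\tau_l/\varepsilon)^2\beta'(\tau_l/\varepsilon)\,h_l .
$$
So $VFu^\varepsilon$ is bounded uniformly in $\varepsilon$, and its support has measure $O(\varepsilon)$. By Lemma \ref{szego},
$$
E(u^\varepsilon_+)\le E(u^\varepsilon)\le\|VFu^\varepsilon\|^2=O(\varepsilon).
$$
By Lemma \ref{pestov}, \eqref{limit} holds as $\varepsilon\to0$. Lemma \ref{local} now gives a flat $G_m$-connection over every disc. These connections all agree almost everywhere with the span of $F$ and $Y$, so they define one connection on $S\T$.

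The first two tori are horizontal for it. The same argument for another pair shows that the third is horizontal too. Hence the holonomy fixes three points of a fibre which are distinct modulo $2\pi/m$, and so it is trivial.
\end{proof}

\section{Regularity of invariant tori}\label{sec-reg}

Here $\lambda$ is arbitrary, and there are no conjugate points. Let $O$ be foliated by invariant tori $\Gamma_c$, where $c$ runs over an open interval $J$. The aim of this section is the following.

\begin{Proposition}\label{reg}
Infinitely many of the tori $\Gamma_c$ are neutral.
\end{Proposition}

The flow on $\Gamma_c$ projects to a flow on $\T$ which is tangent to a continuous unit vector field $v_c$. We use two classical facts from the theory of Poincar\'e, Bendixson and Kneser (see \cite[Chapter I]{HH}).
\begin{itemize}
\item[(K1)] Suppose that $\Gamma_c$ contains a closed orbit. Then its closed orbits are parallel noncontractible simple curves, and their union is closed. In each complementary annulus every orbit spirals from one boundary curve to the other.
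\item[(K2)] Otherwise there is a closed transversal which meets every orbit, and the return map has irrational rotation number.
\end{itemize}

\begin{Lemma}\label{dense}
For a dense set of $c\in J$, the torus $\Gamma_c$ contains a closed orbit.
\end{Lemma}

\begin{proof}
Let $\Gamma_c$ be as in (K2). For $c'$ near $c$, the return map of $v_{c'}$ to the same transversal is defined and depends continuously on $c'$. If $c'\neq c$, then $v_{c'}$ points everywhere strictly to one side of $v_c$, so the lifted return maps are strictly ordered. The rotation number is continuous, and it is strictly monotone at irrational values \cite[Section 11.1]{KH}. So it is rational for some $c'$ arbitrarily close to $c$.
\end{proof}

We next describe the flow near a closed orbit in $O$. Take a short segment $\Sigma\subset\T$ transverse to the geodesic, with coordinate $y$, and let $P$ be the local return map of the orbit on $\pi^{-1}(\Sigma)$. Since there are no conjugate points, $\partial_\theta(y\circ P)\ne0$. So $y$ and $s=y\circ P-y$ are local coordinates.

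If $s=0$ at a point, then the point and its image lie in the same fibre and in the same torus, and hence coincide. Therefore
\begin{equation}\label{return}
P(y,s)=\big(y+s,\ s\,\mu(y,s)\big)
\end{equation}
with $\mu$ smooth. Here $\mu(y,0)=\det dP(y,0)>0$. By a \emph{chart} we mean a small rectangle in these coordinates on whose closure $\mu>0$. Countably many charts suffice to meet all closed orbits in $O$. We call the closed orbit through $(y,0)$ \emph{hyperbolic} if $\mu(y,0)\ne1$.

Along an orbit $(y_n,s_n)$ of $P$ in a chart, the sign of $s_n$ is constant, so
\begin{equation}\label{sum}
\sum_{0\le j<n}|s_j|=|y_n-y_0| .
\end{equation}
On $\{s\ne0\}$ consider the measure $\nu=dy\,ds/|s|$. By \eqref{return},
\begin{equation}\label{nu}
P^*\nu=\Big(1+s\,\frac{\partial_s\mu-\partial_y\mu}{\mu}\Big)\nu=e^{O(|s|)}\nu .
\end{equation}
By \eqref{sum}, all iterates of $P$ within a chart preserve $\nu$ up to a uniformly bounded factor. This is our substitute for an invariant measure.

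\begin{Lemma}\label{nohyp}
If $O$ contains no hyperbolic closed orbit, then every $\Gamma_c$ with a closed orbit is neutral.
\end{Lemma}

\begin{proof}
In a chart we have $\mu=1+O(|s|)$, so $s_n/s_0$ is bounded above and below by \eqref{sum}. For small $s_0>0$, the orbit of $(y_0,s_0)$ therefore passes within $O(s_0)$ of every point $(y,0)$ of the chart with $y>y_0$. Since $c$ is a continuous first integral, it is constant on $\{s=0\}$.

Thus all orbits of $\Gamma_c$ near a closed one are closed. By (K1), all orbits of $\Gamma_c$ are closed. Near each of its points $\Gamma_c$ is the flow-out of a curve $\{s=0\}$. So it is a smooth section, smoothly fibred by its orbits. The linearized return map on its normal bundle is $\mu(y,0)=1$. Hence the conormal bundle has invariant sections near each orbit which are positive on $V$. Glue them by a partition of unity that is constant on orbits.
\end{proof}

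Call a point of $O$ \emph{regular} if some strictly monotone function of $c$ is a smooth submersion near it. The set of regular points is open and invariant. Two such submersions at one point differ by a local diffeomorphism of $\R$. So if a connected subset of $\Gamma_c$ consists of regular points, then a function of $c$ which is a smooth submersion at one of them is so at all of them.

\begin{Lemma}\label{hyp}
A hyperbolic closed orbit consists of regular points and is isolated among the closed orbits of its torus. If $\Gamma_c$ has closed orbits and all of them are hyperbolic, then all tori near $\Gamma_c$ are neutral.
\end{Lemma}

\begin{proof}
Let the orbit pass through $(y_*,0)$, and suppose that $\mu(y_*,0)<1$. Differentiating \eqref{return} repeatedly shows that, near this point, $s_n$ and each of its derivatives with respect to $(y_0,s_0)$ decay exponentially. Hence
$$
p=\lim_{n\to\infty}y_n=y_0+\sum_{n\ge0}s_n
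$$
is a smooth $P$-invariant function. It satisfies
\begin{equation}\label{p}
p(y,0)=y,\qquad \partial_sp(y,0)=\frac1{1-\mu(y,0)}\ne0,\qquad c(y,s)=c(p(y,s),0).
\end{equation}
If $\mu(y_*,0)>1$, the limit as $n\to-\infty$ has the same properties.

Both $c$ and $p$ are strictly monotone along the fibres, so $y\mapsto c(y,0)$ is strictly monotone near $y_*$. Thus $p$ is a strictly monotone function of $c$, and the first assertion follows.

Under the assumption of the second assertion, every orbit of $\Gamma_c$ enters the regular set by (K1). So all points of $\Gamma_c$ are regular, and some function $\tau$ of $c$ is a smooth submersion near $\Gamma_c$. Clearly $F\tau=0$.

It remains to see that $V\tau\ne0$. Suppose that $V$ is tangent to a level of $\tau$ at some point. Along the orbit of this point the tangent plane is spanned by $F$ and $yH+\dot yV$, where $y$ solves \eqref{jacobi} and changes sign. Then the Jacobian of $\pi$ on this level changes sign. This is impossible, since $\pi$ maps the level homeomorphically onto $\T$.
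\end{proof}

We must now find a torus with only hyperbolic closed orbits. Sard's theorem does not apply, because $c$ is only continuous. The next two lemmas take its place.

\begin{Lemma}\label{null}
The nonclosed orbits in $O$ which are asymptotic, in either time direction, to a nonhyperbolic closed orbit fill a set of measure zero.
\end{Lemma}

\begin{proof}
We treat positive time; negative time is the same. If the claim fails, some chart contains a set $A\subset\{s\ne0\}$ of positive measure whose forward orbits stay in the chart and satisfy $s_n\to0$ and $\mu(y_n,s_n)\to1$. By Egorov's theorem we may assume that both limits are uniform on $A$. We may also assume that $|s|$ is bounded below on $A$.

Then there is $n_0$ with $P^nA\cap A=\emptyset$ for all $n\ge n_0$. So the sets $P^{jn_0}A$, $1\le j\le N$, are pairwise disjoint. By \eqref{sum} and \eqref{nu}, their total $\nu$-measure is at least a positive constant times $N$. But $\mu(y_n,s_n)\to1$ uniformly, so they lie in the part of the chart where $|s|\ge e^{-o(N)}$. This part has $\nu$-measure $o(N)$, a contradiction.
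\end{proof}

\begin{Lemma}\label{sard}
If $O$ contains a hyperbolic closed orbit, then some $\Gamma_c$ has closed orbits, all of which are hyperbolic.
\end{Lemma}

\begin{proof}
Suppose not. Take a small interval of hyperbolic closed orbits $\gamma_0(t)$, $t\in I$, where $t$ is the coordinate $y$ of a chart. By the proof of Lemma \ref{hyp} they lie in distinct tori, so we may use $t$ in place of $c$ to label these tori.

Cut the torus with label $t$ along $\gamma_0(t)$. The closed orbits of the resulting annulus are linearly ordered, starting from the left side of $\gamma_0(t)$. If $\gamma_k(t)$ is hyperbolic, it is isolated, and we let $\gamma_{k+1}(t)$ be the next closed orbit. By our assumption this process never reaches the other boundary of the annulus.

Let $I_k$ be the set of $t$ for which $\gamma_0(t),\dots,\gamma_k(t)$ are defined and hyperbolic. For $t\in I_k$, the closed annulus from $\gamma_0(t)$ to $\gamma_k(t)$ consists of regular points, by (K1). So the label is a smooth submersion near this annulus. By \eqref{p}, each nearby torus has exactly one closed orbit near each $\gamma_j(t)$, $j\le k$. It has none in between, because the orbits passing from a neighbourhood of one of them to a neighbourhood of the next persist. Hence $I_k$ is open, and in any chart the coordinate $y_k(t)$ of $\gamma_k(t)$ is a smooth function with $y_k'\ne0$.

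If $t\in I_k\setminus I_{k+1}$, all orbits on one side of $\gamma_k(t)$ and near it in its torus are asymptotic to the nonhyperbolic orbit $\gamma_{k+1}(t)$. By Lemma \ref{null} and Fubini's theorem, $I_k\setminus I_{k+1}$ has measure zero. So almost every $t$ belongs to all $I_k$.

For such $t$ the orbits $\gamma_k(t)$ converge monotonically to a closed orbit. Hence there are a chart, an index $k_0$ and a set $B\subset I$ of positive measure with the following property. For $t\in B$ and $k\ge k_0$, the chart contains the points $(y_k(t),0)$ and the arcs of the torus between them, and $y_k(t)$ is monotone in $k$. Put
$$
\rho_k(t)=\big|y_k'(t)\,\log\mu(y_k(t),0)\big|>0 .
$$
We claim that
\begin{equation}\label{flux}
\rho_{k+1}(t)=\rho_k(t)\,e^{O(|y_{k+1}(t)-y_k(t)|)},
\end{equation}
with a constant depending only on the chart.

Near the arc between $y_k(t)$ and $y_{k+1}(t)$ write $\nu=\nu_t\,dt$, where $\nu_t$ is a measure on the open arc. The map $P$ preserves the label, so \eqref{nu} also holds for $\nu_t$. Let $z_n$, $n\in\mathbb Z$, be an orbit of $P$ in the open arc, and let $\ell_n$ be the $\nu_t$-measure of the subarc from $z_n$ to $z_{n+1}$. By \eqref{sum}, the ratio of any two of the $\ell_n$ is $e^{O(|y_{k+1}-y_k|)}$. Near $(y_k,0)$ we have $p=y_k(t)$, so by \eqref{p}
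$$
\nu_t=(1+O(|s|))\,|y_k'(t)|\,\frac{ds}{|s|}.
$$
Thus $\ell_n\to\rho_k(t)$ at this end of the arc. Likewise $\ell_n\to\rho_{k+1}(t)$ at the other end. This proves \eqref{flux}.

It follows that $\rho_k\ge\rho_{k_0}/C$ on $B$ for all $k\ge k_0$. On the other hand, the maps $y_k$ are injective on $B$ and have pairwise disjoint images. Hence
$$
\infty=\sum_{k\ge k_0}\int_B\rho_k\,dt\le\int|\log\mu(y,0)|\,dy<\infty,
$$
where the last integral is over the chart. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
If $O$ contains no hyperbolic closed orbit, apply Lemmas \ref{dense} and \ref{nohyp}. Otherwise apply Lemmas \ref{sard} and \ref{hyp}.
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

\subsection{Proof of Theorem \ref{A}}
Lemma \ref{birkhoff} shows that (a) implies (b).

Assume (b). Shrink $J$ so that $O$ meets every fibre in an arc shorter than $\pi$. Proposition \ref{reg} gives three neutral tori in $O$, and Proposition \ref{three} gives (c).

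If (c) holds, parallel transport to a fixed fibre is a first integral as required in (a). \qed

\subsection{Proof of Theorem \ref{B}: necessity of flatness}
Assume (a). We may take $w$ real. If $m=2$, then $V\lambda$ is odd and $F$ reverses parity, so we may replace $w$ by its even part. Thus $w$ is $2\pi/m$-periodic. Put
\begin{equation}\label{angle}
u=\theta-\frac2{m+1}\im w_+ .
\end{equation}
The only mode $k\ge2$ that can occur in $\lambda$ is $k=m+1$. So Lemma \ref{szego} gives
\begin{equation}\label{modes}
(Fu)_k=\frac{(V\lambda-Fw)_k}{i(m+1)},\qquad k\ge2 .
\end{equation}
The right side vanishes and $u$ is real, so $E(u)=0$. By Lemma \ref{closed}, there is a smooth closed form $\vartheta=du-\pi^*\omega$ which annihilates $F$, and annihilates $Y$ almost everywhere.

Since $r$ is bounded, $|\vartheta|\le C|Vu|$. Hence the form $\vartheta'=\operatorname{sgn}(Vu)\,\vartheta$ is Lipschitz and closed. It is nonnegative on the fibres, and its integral over a fibre is at least $2\pi$. A positive multiple of $\vartheta'$ therefore has a $C^{1,1}$ primitive $W$ on $\R^2\times\R$ with
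$$
FW=0,\qquad VW\ge0,\qquad W(x,\theta+2\pi/m)=W(x,\theta)+1 .
$$
Lattice translations change $W$ by constants.

For $n\in\mathbb Z$, the function $h=e^{2\pi inW}$ is an admissible $2\pi/m$-periodic first integral. By Lemmas \ref{szego} and \ref{pestov}, $(Y-VF)h_+=0$, and $Fh_+$ has only the modes $\pm1$. By Fourier expansion the same is true of $h=\psi(W)$ for every smooth $1$-periodic function $\psi$.

Given $x\in\R^2$, choose two points of its fibre, distinct modulo $2\pi/m$, at which $VW>0$. The function $W$ is smooth near these points and monotone on every fibre. So over a small disc about $x$ the two corresponding levels of $W$ are smooth graphs. Let $\psi$ approximate the periodic indicator function of the interval between the two values. Lemma \ref{local} then shows that the span of $F$ and $Y$ agrees almost everywhere with a flat $G_m$-connection near $x$. Since $x$ is arbitrary, the thermostat is flat.

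The closed form $\vartheta'$ annihilates this connection. So the holonomy preserves a finite nonzero measure without atoms on a fibre. A hyperbolic or parabolic M\"obius transformation preserves no such measure. The holonomy is abelian, so it has a fixed point in the disc $|\zeta|<1$. This is (b).

\subsection{Proof of Theorem \ref{B}: sufficiency of flatness}
Assume (b). By Section \ref{sec-prelim} there are no conjugate points. Parallel transport of a fixed point of the holonomy gives a smooth function $a:\T\to\{|\zeta|<1\}$. Define a new angle $u$ on the fibres by
$$
e^{imu}=\frac{\zeta-a}{1-\bar a\zeta},\qquad\text{that is,}\qquad u=\theta-\frac2m\im\log(1-\bar a\zeta).
$$
Parallel transport acts on $u$ by translations, so $Fu$ has degree at most $1$. Now $u$ has the form \eqref{angle} with $w=\frac{2(m+1)}m\log|1-\bar a\zeta|$. By \eqref{modes}, $V\lambda-Fw$ has degree at most $1$. \qed

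\subsection{Proofs of the corollaries}
\begin{proof}[Proof of Corollary \ref{C}]
If $e^{-w}dx\,d\theta$ is invariant, then $Fw=V\lambda$. By Theorem \ref{B}, $F$ is tangent to a flat $G_2$-connection which preserves a conformal structure. Take a flat metric in this conformal class and describe the geodesics as a thermostat for that metric. The new flow is a smooth time change of the old one, so it also preserves a smooth volume form.

The connection now acts by rotations, so $\lambda=\omega(v)$ with $d\omega=0$. The invariant volume gives a smooth $w$ with $Fw=V\lambda=\omega(iv)$. By Lemma \ref{closed}, the form $v\mapsto\omega(iv)$ is closed as well. Hence $\omega$ is harmonic, and so it has constant coefficients.

If $\omega\ne0$, the straight lines tangent to $\ker\omega$ are geodesics along which $Fw$ is a nonzero constant. This is impossible, since $w$ is bounded. So $\lambda=0$.
\end{proof}

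\begin{proof}[Proof of Corollary \ref{D}]
Let $u$ be a real nonconstant smooth first integral. By \eqref{energy}, $Yu=0$ almost everywhere, so $|du|\le C|Vu|$. A component of a regular level of $u$ is therefore transverse to the fibres, and is a finite covering of $\T$. Lift the thermostat and $r$ to this covering torus. There the component and the nearby levels give neutral tori. The connection of Proposition \ref{three} is spanned by $F$ and $Y$ almost everywhere, so it descends to $\T$. Its holonomy is trivial on a subgroup of finite index.
\end{proof}

\subsection{Proof of Theorem \ref{E}}
We use R\"ussmann's translated curve theorem \cite{R} in the smooth category (see \cite{Bo}). Let $\alpha$ be Diophantine, and let $P$ be a map of a compact annulus about $\{p=\alpha\}$ which is sufficiently $C^\infty$-close to $(y,p)\mapsto(y+p,p)$, $y\in\R/\mathbb Z$. Then there are a smooth function $\psi$ close to $\alpha$, a smooth circle diffeomorphism $h$ close to the identity, and $b\in\R$, such that
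$$
P(y,\psi(y))=(y',\psi(y')+b),\qquad y'=h(h^{-1}(y)+\alpha).
$$
In the coordinates $\xi=h^{-1}(y)$, $\eta=p-\psi(y)$ this reads
\begin{equation}\label{kam}
P(\xi,\eta)=(\xi+\alpha+a\eta,\ b+\mu\eta),
\end{equation}
where $a$ and $\mu$ are smooth functions close to $1$. In particular, orbits can cross the curve $\{\eta=0\}$ in at most one direction.

Let $P$ be the map induced by the thermostat from $x_1=0$ to $x_1=1$, in the coordinates $y=x_2$, $p=\tan\theta\in[-3,3]$. Fix three Diophantine numbers in $(-1,1)$. Take $\lambda$ so small that the theorem applies to $P$ for these numbers and for $\pm\sqrt2$. Require also that it apply for the slopes $\pm\sqrt2$ to the analogous map of the geodesics moving to the left.

Consider a simple closed geodesic in the class $(n_1,n_2)$ with $|n_2|<n_1$. Its rotation index is zero, so its angle $\theta(t)\in\R$ is periodic. Suppose that $\theta(t)$ traverses the interval of radius $1/20$ about one of the four directions of slope $\pm\sqrt2$. Then it does so in both senses. For small $\lambda$ this gives crossings of a translated curve in both directions, which is impossible. So $\dot\gamma$ stays within $1/20$ of one of the four sectors between these directions. The enlarged sectors are convex, and only the right-hand one contains $(n_1,n_2)$. It follows that $P$ has periodic orbits in $|p|\le2$ with every rational rotation number in $(-1,1)$.

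Let $\alpha$ be one of the three chosen numbers, and take periodic orbits whose rotation numbers tend to $\alpha$. By \eqref{kam}, $\eta$ is nonzero and of constant sign on each of them. The rotation number is $\alpha$ plus the mean of $a\eta$, so the mean of $|\eta|$ tends to zero. Averaging the second component of \eqref{kam} gives $b=0$.

Hence the mean of $\log\mu$ over each of these orbits is zero. The orbits equidistribute towards $d\xi$, the only invariant probability measure on $\{\eta=0\}$. So $\int\log\mu(\xi,0)\,d\xi=0$. Since $\alpha$ is Diophantine,
$$
\log\mu(\xi,0)=\sigma(\xi+\alpha)-\sigma(\xi)
$$
for a smooth function $\sigma$. Then $e^{-\sigma}d\eta$ is a $P$-invariant conormal field along the invariant curve $\{\eta=0\}$. The flow-out of this curve is a smooth section, because $\lambda$ is small, and so it is a neutral torus. The three tori obtained in this way satisfy the assumptions of Proposition \ref{three}. \qed

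\section{Examples}\label{sec-examples}

\subsection{The absence of conjugate points is not enough}
Let $\lambda=\cos n\theta$ with $n=m+1$; compare the examples in \cite{EM}. For $p=V\lambda/2$,
$$
Fp+p^2-(V\lambda)p+\kappa=\Big(1-\frac{n^2}2\Big)\cos^2n\theta-\frac{n^2}4\sin^2n\theta<0 .
$$
This inequality persists under $C^2$-small changes of $\lambda$, and it excludes conjugate points \cite[Theorem 1.1]{EM}.

Some arbitrarily small perturbations within the same class are not flat. Indeed, a flat connection is given locally by a map into the three-dimensional group $G_m$, and the $N$-jet of $\lambda$ at a point of $\T$ is a smooth function of the $(N+1)$-jet of this map. The function $\lambda$ has at least four real coefficients, and $3\binom{N+3}2<4\binom{N+2}2$ for large $N$. So almost every $N$-jet of $\lambda$ is not the jet of a flat thermostat.

\subsection{The degree cannot be raised}
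On $\R^2/\mathbb Z^2$ let
$$
\lambda=\sigma'(x_1)A(\theta)\cos\theta,\qquad A(\theta)=3+\cos m\theta+\cos2m\theta,
$$
where $\sigma$ is periodic and nonconstant. For $m=1$ this thermostat has degree $3$, and for $m=2$ it is reversible of degree $5$. The field $F$ is tangent to the integrable plane field spanned by $\partial_1+\sigma'AV$ and $\partial_2$. Its leaves are invariant tori, so condition (a) of Theorem \ref{A} holds.

Apply \eqref{energy} to the smooth functions that are constant on these leaves. It shows that for every solution $r$ of \eqref{riccati} the fields $F$ and $Y$ span this same plane field almost everywhere. This plane field is not of the form \eqref{conn} for either group. So $F$ is tangent to no flat $G_1$- or $G_2$-connection.

\end{document}
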